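\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Db}{{\mathbf D}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\pF}{\mathfrak p}
\newcommand{\db}{\bar{\partial}}
\newcommand{\loc}{\operatorname{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Zero modes by duality]{Zero modes of the Pauli operator with infinite flux: a proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Rozenblum and Shirokov that the two-dimensional Pauli operator with a non-negative, possibly singular, magnetic field of infinite flux has infinitely many zero modes. The proof rests on one integration by parts, Hilbert space duality and Jensen's formula. The same integration by parts gives their theorem on zero modes and the spectral gap for fields which are positive only on average.
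\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Aharonov and Casher \cite{AC} showed that the total flux of a compactly supported magnetic field in the plane determines the number of zero modes of the Pauli operator. Erd\H os and Vougalter \cite{EV} extended their formula to measures of finite total variation. For a non-negative field of infinite flux, Miller's conjecture, recalled in \cite{EV}, predicts infinitely many zero modes. Shigekawa \cite{Sh} had obtained this for regular fields with a lower bound at infinity. The general case was settled by Rozenblum and Shirokov \cite[Theorems 3.1, 3.2]{RS}. They also treated fields with non-negative local averages, and found a spectral gap when these averages stay away from zero \cite[Theorem 3.11]{RS}. We give simpler proofs of these three theorems.

The problem is to find entire functions which are square integrable with the weight $e^{-\Psi}$, for a subharmonic $\Psi$ of arbitrary growth. In \cite{RS}, pieces of the measure $\Delta\Psi$ are moved into small disks and H\"ormander's existence theorem for $\db$ is applied to each modified weight. A normal families argument then handles the limit as the disks shrink. Borichev, Le and Youssfi \cite{BLY} found the exact condition on the atoms of $\Delta\Psi$; for infinite flux they refer to the proof in \cite{RS}.

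The shortest earlier route known to us is implicit in \cite[Sect.~3]{J}, \cite[Theorem 3.1]{BLY} and \cite[Sect.~4]{BN}. One removes from $\Psi$ a term growing like $N\ln|z|$, keeping the rest subharmonic. The H\"ormander--Bombieri--Skoda theorem (\cite[Theorem 4.4.4]{Ho}, \cite{B}, \cite{Sk}) supplies one nonzero entire function for the remaining weight, and this function is multiplied by powers of $z$. The difficulty then lies in the quoted theorem. Its usual proof has four stages: an a priori inequality, the solution of $\db$-equations for regularized weights, a weak limit of these solutions, and a cut-off construction with a singular weight which keeps the resulting function from vanishing.

Of these stages we need only the first. We do not remove any part of the measure, and we do not construct the zero modes. If there were only finitely many, some polynomial would be orthogonal to all the corresponding entire functions over the unit disk. By duality, its conjugate, extended by zero, would equal $\db g$ with $g$ square integrable against the \emph{opposite} weight $e^{\Psi}$. Infinite flux forces such a function to vanish outside the disk, and then the polynomial is orthogonal to itself. The singularities of the field cause little trouble because $e^\Psi$ is locally bounded.

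The ingredients are known. The a priori inequality is the one-dimensional case of H\"ormander's. The duality step is the one used by Hedenmalm \cite[Theorem 1.2]{He} for smooth strictly subharmonic weights; his paper also contains a uniqueness statement of Liouville type. Representing an annihilating functional as $\db$ of a function with controlled support or decay is the classical way to prove approximation theorems, see \cite[Sect.~4.3]{Ho} and \cite{T}. Division by a polynomial and averaging of the potential are taken from \cite{RS}. What we have not found in the literature is the observation that infinite flux, through Jensen's formula, completes this duality argument, and the derivation of the main local estimate of \cite{RS} from the same a priori inequality.

In Sect.~2 we recall the definition of the operator. Sect.~3 contains the proof for infinite flux. In Sect.~4 we pass to averaged fields and the spectral gap. The perturbation results of \cite[Sect.~4]{RS} are not considered. Statements of \cite{RS} are numbered as in the arXiv version.

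\section{Definition of the operator}

We write $z=x_1+ix_2$, $\partial=(\partial_1-i\partial_2)/2$ and $\db=(\partial_1+i\partial_2)/2$. The Lebesgue measure is $dx$, the open disk with center $a$ and radius $r$ is $\Db(a,r)$, and $\Db=\Db(0,1)$. Integrals are over $\C$ unless stated otherwise, and subharmonic functions are not identically $-\infty$. For a weight $w$ we put $L_2(w)=L_2(\C,w\,dx)$, and we set
$$\Fc(\varphi)=\{f\in L_2(e^{-\varphi}):\ f\text{ is entire}\}.$$

The magnetic field is a real measure $\mu=\mu_+-\mu_-$ of locally finite variation, whose atoms form a set $\Lambda$ without finite accumulation points. Let $\Psi\in L_{1,\loc}$ be a real solution of $\Delta\Psi=\mu$. The spin-down Pauli operator in $L_2(\R^2)$ is defined by the form
$$\pF_-[\psi]=4\int|\partial(e^{\Psi}\psi)|^2e^{-2\Psi}dx,$$
taken on all $\psi\in L_2$ for which the derivative is a function and the integral is finite. There are two realizations, see \cite{EV} and \cite[Sect.~2]{RS}. For $\Pc_{-EV}$ the intensities $\mu(\{\lambda\})/2\pi$, $\lambda\in\Lambda$, are first brought into $[-\frac12,\frac12)$ by a gauge transformation, and the derivative is understood in the sense of distributions on $\C$. For $\Pc_{-\max}$ they are brought into $(0,1)$, and distributions on $\C\setminus\Lambda$ are used. In statements about the operators, $\mu$ is the field so normalized.

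The substitution $\psi=e^{-\Psi}\bar u$ gives
\begin{equation}\label{form}
\|\psi\|^2=\int|u|^2e^{-2\Psi}dx,\qquad \pF_-[\psi]=4\int|\db u|^2e^{-2\Psi}dx.
\end{equation}
If both integrals are finite, with $\db u$ taken on the whole plane, then $\psi$ belongs to both form domains. In particular, every $f\in\Fc(2\Psi)$ gives a zero mode $e^{-\Psi}\bar f$ of either operator.

We also recall how the potential compares with its averages. Let $\chi_R$ be the characteristic function of $\Db(0,R)$ divided by $\pi R^2$. Put
$$k_R(z)=\frac1{2\pi}\Big(\ln\frac R{|z|}-\frac12+\frac{|z|^2}{2R^2}\Big)\quad\text{for }|z|<R,$$
and $k_R=0$ elsewhere. Then $0\le k_R\le\frac1{2\pi}\ln^+(R/|z|)$ and $\Delta k_R=\chi_R-\delta$. Hence the continuous function $\Psi_R=\Psi*\chi_R$ satisfies
\begin{equation}\label{average}
\Psi_R-\Psi=\mu*k_R\quad\text{a.e.}
\end{equation}
The following lemma and its proof are classical, cf.\ \cite{EV}, \cite{J}.

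\begin{lemma}\label{local}
If $\nu\ge0$ is a measure with $\nu(\C)\le4\pi\theta$, $0<\theta<1$, then
\begin{equation}\label{expint}
\int_{\Db(a,R)}e^{\nu*k_R}dx\le\frac{\pi R^2}{1-\theta}\qquad\text{for all }a\in\C.
\end{equation}
If $\Psi$ is subharmonic and all atoms of $\Delta\Psi$ have mass less than $4\pi$, then $e^{-\Psi}\in L_{1,\loc}$.
\end{lemma}

\begin{proof}
We may suppose that $m=\nu(\C)>0$. By Jensen's inequality,
$$e^{\nu*k_R(z)}\le\frac1m\int e^{mk_R(z-w)}d\nu(w)\le\frac1m\int\max\Big(1,\frac R{|z-w|}\Big)^{2\theta}d\nu(w).$$
The integral of the last integrand over $z\in\Db(a,R)$ is largest for $w=a$, which gives \eqref{expint}. For the second statement, fix $a$ and take $R$ so small that the restriction $\nu$ of $\Delta\Psi$ to $\Db(a,2R)$ has mass less than $4\pi$. By \eqref{average}, $-\Psi=\nu*k_R-\Psi_R$ in $\Db(a,R)$, so \eqref{expint} applies.
\end{proof}

\section{Zero modes for infinite flux. The method of duality}

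\begin{theorem}\label{pauli}
If $\mu\ge0$ and $\mu(\C)=\infty$, then the null spaces of $\Pc_{-EV}$ and $\Pc_{-\max}$ are infinite-dimensional.
\end{theorem}

The atoms of $2\mu$ have mass less than $4\pi$, so this follows from the next theorem applied to $2\Psi$. There the set of atoms need not be discrete.

\begin{theorem}\label{entire}
Let $\Psi$ be subharmonic in $\C$ and $\mu=\Delta\Psi$. Let $\mu^c$ be obtained from $\mu$ by reducing the mass of each atom modulo $4\pi$ to the interval $[0,4\pi)$. If $\mu^c(\C)=\infty$, then $\dim\Fc(\Psi)=\infty$.
\end{theorem}

Complex conjugation gives the same for anti-analytic functions. In the arXiv version of \cite{RS} the hypothesis reads $\mu(\C)=\infty$. This agrees with ours when all atoms are smaller than $4\pi$, but in general the reduction is needed. For instance, if $f\in\Fc(\ln|\sin z|^2)$, then $f/\sin z$ is entire and square integrable, so $f=0$. The corrected statement is due to \cite{BLY}, where the condition $\mu^c(\C)=\infty$ is also shown to be necessary.

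The proof uses three elementary lemmas. The first is the a priori inequality.

\begin{lemma}\label{apriori}
Let $\varphi,q\in L_{1,\loc}$ be real, with $\varphi$ locally bounded above and $\Delta\varphi\ge q$ in the sense of distributions. Then
$$\int q|g|^2e^{\varphi}dx\le4\int|\db g|^2e^{\varphi}dx,\qquad g\in C_0^\infty(\C).$$
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth and $T=\partial+(\partial\varphi)$. The formal adjoint of $\db$ in $L_2(e^\varphi)$ is $-T$, and $\db T-T\db=\frac14\Delta\varphi$. Therefore
$$\int|\db g|^2e^\varphi dx-\int|Tg|^2e^\varphi dx=\frac14\int\Delta\varphi\,|g|^2e^\varphi dx,$$
which gives the inequality. In general, apply it to the mollifications $\varphi_\epsilon,q_\epsilon$. On the support of $g$ we have $q_\epsilon\to q$ in $L_1$, and $e^{\varphi_\epsilon}\to e^\varphi$ boundedly almost everywhere, so both sides converge.
\end{proof}

The second lemma is the only place where the flux enters.

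\begin{lemma}\label{vanish}
Let $\Psi$ be subharmonic in $\C$, with $\mu=\Delta\Psi$ of infinite mass. If $g\in L_2(e^{\Psi})$ is analytic for $|z|>1$, then $g=0$ for $|z|>1$.
\end{lemma}

\begin{proof}
Denote by $M_r$ the mean over the circle $|z|=r$. By Jensen's formula,
$$M_r(\Psi)=M_1(\Psi)+\frac1{2\pi}\int_1^r\mu(\Db(0,t))\frac{dt}t,$$
so $M_r(\Psi)/\ln r\to\infty$. If $g\not\equiv0$ for $|z|>1$, then $M_r(\ln|g|)$, $r>1$, is a finite convex function of $\ln r$, and hence is at least $-C\ln r$ for $r\ge2$. Thus
$$M_r(|g|^2e^\Psi)\ge\exp\big(2M_r(\ln|g|)+M_r(\Psi)\big)\to\infty,$$
which is impossible for $g\in L_2(e^\Psi)$.
\end{proof}

The third lemma allows us to change the weight by a polynomial factor.

\begin{lemma}\label{divide}
Let $e^{-\Psi}\in L_{1,\loc}$ and $\Phi\le\Psi+N\ln(1+|z|^2)+C$ with an integer $N\ge0$. If $\dim\Fc(\Phi)=\infty$, then $\dim\Fc(\Psi)=\infty$.
\end{lemma}

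\begin{proof}
The functions $f\in\Fc(\Phi)$ for which $f/z^N$ is entire form a subspace of codimension at most $N$. For such $f$, the function $|f/z^N|^2e^{-\Psi}$ is locally integrable, and it is at most $C'|f|^2e^{-\Phi}$ for $|z|\ge1$. So $f/z^N\in\Fc(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entire}]
Suppose first that $\mu=\mu^c$, so that $e^{-\Psi}\in L_{1,\loc}$ by Lemma~\ref{local}. Put $\Phi=\Psi+2\ln(1+|z|^2)$. By Lemma~\ref{divide} it suffices to show that $\dim\Fc(\Phi)=\infty$. Since $\Delta\Phi\ge8(1+|z|^2)^{-2}$, Lemma~\ref{apriori} gives
\begin{equation}\label{main}
\int|g|^2e^{\Psi}dx\le\frac12\int|\db g|^2e^{\Phi}dx,\qquad g\in C_0^\infty(\C).
\end{equation}

Assume that $\dim\Fc(\Phi)<\infty$. Then there is a polynomial $p\ne0$ with $\int_\Db f\bar p\,dx=0$ for all $f\in\Fc(\Phi)$. Let $h=\bar p$ in $\Db$ and $h=0$ elsewhere. As $e^\Phi$ is locally bounded, $h\in L_2(e^\Phi)$ and $L_2(e^{-\Phi})\subset L_{2,\loc}$.

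Every bounded linear functional on $L_2(e^\Phi)$ has the form $v\mapsto\int fv\,dx$ with $f\in L_2(e^{-\Phi})$. If it vanishes on $\db C_0^\infty$, then $f$ is entire by Weyl's lemma, so the functional vanishes on $h$ as well. Hence there are $g_j\in C_0^\infty$ with $\db g_j\to h$ in $L_2(e^\Phi)$.

By \eqref{main}, the sequence $g_j$ converges in $L_2(e^\Psi)$ to some $g$. Since $e^{-\Psi}\in L_{1,\loc}$, the Cauchy--Schwarz inequality shows that both limits hold in $L_{1,\loc}$ too. Therefore $\db g=h$. In particular, $g$ is analytic for $|z|>1$, and by Lemma~\ref{vanish} it vanishes there. As $g$ has compact support, we may test the equation $\db g=h$ against $p$:
$$\int_\Db|p|^2dx=\int ph\,dx=-\int g\,\db p\,dx=0.$$
This contradicts $p\ne0$.

In the general case the atoms of mass at least $4\pi$ have no finite accumulation point. By the Weierstrass theorem there is an entire function $E$ with $\Delta\ln|E|^2=\mu-\mu^c$. The function $\Psi-\ln|E|^2$ agrees a.e.\ with a subharmonic function whose Laplacian is $\mu^c$. So $\Fc(\Psi-\ln|E|^2)$ is infinite-dimensional, and multiplication by $E$ embeds it into $\Fc(\Psi)$.
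\end{proof}

As in \cite[Corollaries 3.3, 3.4]{RS}, a negative part of finite flux may be added.

\begin{corollary}\label{signed}
Let $\Delta\Psi=\mu_+-\mu_-$, where $\mu_+(\C)=\infty$, $\mu_-(\C)<\infty$, and all atoms of $\mu_+$ have mass less than $4\pi$. Then $\dim\Fc(\Psi)=\infty$. In particular, Theorem~\ref{pauli} holds for fields with $\mu_+(\C)=\infty$ and $\mu_-(\C)<\infty$.
\end{corollary}

\begin{proof}
The function
$$U(z)=\frac1{2\pi}\int\ln\frac{|z-w|}{1+|w|}\,d\mu_-(w)$$
is locally integrable, $\Delta U=\mu_-$, and $U\le\frac1{2\pi}\mu_-(\C)\ln(1+|z|)$. Put $\Phi=\Psi+U$, so that $\Delta\Phi=\mu_+$. Then $\dim\Fc(\Phi)=\infty$ by Theorem~\ref{entire}, and $e^{-\Psi}=e^Ue^{-\Phi}\in L_{1,\loc}$ by Lemma~\ref{local}. It remains to apply Lemma~\ref{divide}.
\end{proof}

\section{Averaged fields and the spectral gap}

Now $\mu_-$ may have infinite mass. We impose the two local conditions of \cite{RS}.

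\begin{condition}\label{condA}
For some $r_0>0$ and $\theta_0\in(0,1)$, we have $\mu_+(\Db(z,r_0))\le2\pi\theta_0$ for all $z\in\C$.
\end{condition}

\begin{condition}\label{condC}
For some $R_1>0$ and $A_1$, we have
$$\int_{\Db(z,R_1)}\big|\ln|z-w|\big|\,d\mu_-(w)\le A_1\qquad\text{for all }z\in\C.$$
\end{condition}

Fix $R>0$. Below, $C$ denotes positive constants depending only on $r_0,\theta_0,R_1,A_1,R$. By Condition~\ref{condC}, any disk of radius $\min(R_1,\frac12)$ has $\mu_-$-measure at most $A_1/\ln2$. Together with Condition~\ref{condA}, this bounds $|\mu|$ uniformly on disks of any fixed radius. In particular, $|\Delta\Psi_R|=|\mu*\chi_R|\le C$.

The next statement is the comparison of weights from \cite[Propositions 3.8--3.10]{RS}. We obtain it from Lemma~\ref{apriori} by the standard device of adding a bounded function to the weight. This replaces the local splittings of the potential and the Sobolev embedding used in \cite{RS}.

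\begin{proposition}\label{compare}
Under Conditions~\ref{condA} and \ref{condC}, we have $e^{-2\Psi_R}\le Ce^{-2\Psi}$ a.e., and
\begin{equation}\label{fund}
\int|u|^2e^{-2\Psi}dx\le C\int\big(|u|^2+|\db u|^2\big)e^{-2\Psi_R}dx
\end{equation}
whenever $u$ and its distributional derivative $\db u$ on $\C$ belong to $L_2(e^{-2\Psi_R})$.
\end{proposition}

\begin{proof}
Put $V=e^{2(\Psi_R-\Psi)}=e^{2\mu*k_R}$, see \eqref{average}. Condition~\ref{condC} and the uniform bound for $|\mu|$ give $\mu_-*k_R\le C$. Hence $V\ge1/C$, which is the first assertion.

Let $r=r_0/2$ and $s=\theta_0^{-1/2}>1$. The function $k_R-k_r$ is bounded and has compact support. So in any disk $\Db(a,r)$ we have $V^s\le Ce^{\nu*k_r}$, where $\nu$ is the restriction of $2s\mu_+$ to $\Db(a,r_0)$. Since $\nu(\C)\le4\pi\theta_0^{1/2}$, the estimate \eqref{expint} gives
$$\int_{\Db(a,r)}V^sdx\le C\qquad\text{for all }a\in\C.$$
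The kernels $k_R$ and $\chi_R$ have compact support and belong to $L_{s/(s-1)}$. By H\"older's inequality, $0\le V*k_R\le C$ and $V*\chi_R\le C$.

Take $\varphi=-2\Psi_R-V*k_R$. Then $e^\varphi$ is comparable to $e^{-2\Psi_R}$, and
$$\Delta\varphi=V-V*\chi_R-2\Delta\Psi_R\ge V-C.$$
For $u\in C_0^\infty$, Lemma~\ref{apriori} gives
$$\int V|u|^2e^\varphi dx\le\int\big(C|u|^2+4|\db u|^2\big)e^\varphi dx.$$
This proves \eqref{fund} for such $u$, because $Ve^{-2\Psi_R}=e^{-2\Psi}$.

For general $u$, multiply by $\eta(z/n)$, where $\eta\in C_0^\infty$ equals $1$ near the origin, and mollify. As $\Psi_R$ is continuous, this approximates $u$ by test functions in the norm on the right of \eqref{fund}. Fatou's lemma, applied to a subsequence converging almost everywhere, completes the proof.
\end{proof}

\begin{theorem}\label{gap}
Let the field $\mu$ satisfy Conditions~\ref{condA} and \ref{condC}. Put $A(z)=\mu(\Db(z,R_0))$ for some $R_0>0$, and let $\Pc_-$ be either $\Pc_{-EV}$ or $\Pc_{-\max}$.
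\begin{enumerate}
\item If $A(z)\ge0$ for large $|z|$ and $\int A\,dx=\infty$, then $\Pc_-$ has an infinite-dimensional null space.
\item If, moreover, $A(z)\ge A_0>0$ for $|z|\ge L$, then $\Pc_-$ has no spectrum in $(0,\gamma)$, where $\gamma>0$ depends only on $r_0,\theta_0,R_1,A_1,R_0,A_0,L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R=R_0$, so that $B=\Delta\Psi_R=A/(\pi R^2)$ is a bounded function.

(1) The negative part of $B$ has compact support, and the positive part has infinite integral. So $\dim\Fc(2\Psi_R)=\infty$ by Corollary~\ref{signed}. By \eqref{fund}, $\Fc(2\Psi_R)\subset\Fc(2\Psi)$.

(2) The constants may now depend on $A_0$ and $L$ too. Put $B_0=A_0/(\pi R^2)$ and choose $\rho$ so large that
$$B*\chi_\rho\ge B_0-(B_0+C)L^2\rho^{-2}\ge B_0/2\qquad\text{in }\C.$$
The function $\varphi=2\Psi_R*\chi_\rho$ satisfies $\Delta\varphi\ge B_0$ and $|\varphi-2\Psi_R|=2|B*k_\rho|\le C$. Lemma~\ref{apriori} therefore gives
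\begin{equation}\label{coercive}
\int|g|^2e^{2\Psi_R}dx\le C\int|\db g|^2e^{2\Psi_R}dx,\qquad g\in C_0^\infty(\C).
\end{equation}

Let $\psi=e^{-\Psi}\bar u$ belong to the form domain of $\Pc_-$ and be orthogonal to the null space. Let $v=\db u$ be the function appearing in \eqref{form}. By Proposition~\ref{compare}, $v\in L_2(e^{-2\Psi_R})$. By \eqref{coercive}, the functional $\db g\mapsto-\int vg\,dx$ is well defined and bounded on the subspace $\db C_0^\infty$ of $L_2(e^{2\Psi_R})$. The Riesz theorem represents it by a function $u_1$, which means that
$$\db u_1=v\ \text{ on }\C,\qquad\int|u_1|^2e^{-2\Psi_R}dx\le C\int|v|^2e^{-2\Psi_R}dx.$$
Put $\psi_1=e^{-\Psi}\bar u_1$. Both parts of Proposition~\ref{compare} now give
$$\|\psi_1\|^2\le C\int|v|^2e^{-2\Psi_R}dx\le C\,\pF_-[\psi].$$
Thus $\psi_1$ belongs to the form domain and $\pF_-[\psi-\psi_1]=0$, so $\psi-\psi_1$ lies in the null space. As $\psi$ is orthogonal to this space, $\|\psi\|^2\le\|\psi_1\|^2\le C\,\pF_-[\psi]$. This is the assertion, with $\gamma=1/C$.
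\end{proof}

If $A\ge A_0$ everywhere, we may take $L=0$, and $\gamma$ depends exactly on the parameters listed in \cite[Theorem 3.11]{RS}. The radius $L$ is not in that list, but in general it cannot be left out.

\begin{example}
Let $\mu$ be the Lebesgue measure restricted to $\{|z|>\ell\}$, and let $\Psi$ be its radial potential vanishing in $\Db(0,\ell)$. The hypotheses of Theorem~\ref{gap} hold with $r_0=R_0=R_1=A_1=1$, $\theta_0=\frac12$, $A_0=\pi$ and $L=\ell+1$. Fix a nonzero $\eta\in C_0^\infty(\Db)$ and put $\psi(z)=(\db\eta)(z/\ell)$. Then $\int\psi f\,dx=0$ for every entire $f$, so $\psi$ is orthogonal to all zero modes. On the other hand, $\pF_-[\psi]=c\,\ell^{-2}\|\psi\|^2$ with $c$ independent of $\ell$. Hence the gap tends to zero as $\ell\to\infty$.
\end{example}

\end{document}
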